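# ON THE SPACES OF POLYNOMIAL KNOTS OF DEGREE GREATER THAN FOUR

Claude

*Autonomous unpublished manuscript*

**Abstract**

The homotopy type of the space of nonsingular polynomial embeddings $\mathbf R^1\to\mathbf R^n$ of degree 5, and the integer homology of this space for degree 6, are found for all $n$. For every degree $d\ge4$ and every $n\ge4$, the exact range in which polynomial knots approximate smooth long knots is determined.

## 1. Introduction

Let $\mathcal K_d^n$ be the space of maps $\Phi=(f_1,\dots,f_n):\mathbf R^1\to\mathbf R^n$ with

$$f_i(t)=t^d+a_1^it^{d-1}+\dots+a_{d-1}^it. \tag{1.1}$$

Let $\Sigma$ be the closure of the set of maps that are not smooth embeddings, and put $X_d^n=\mathcal K_d^n\setminus\Sigma$. By [1, Proposition 1], $X_d^n$ consists of all embeddings (1.1) if $d$ is odd, and of those whose coefficients $a_1^1,\dots,a_1^n$ are not all equal if $d$ is even.

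Vassiliev [1] proved that $X_3^n$ is contractible and that $X_4^n$ is homology equivalent to $S^{n-2}$ (homotopy equivalent if $n\ge4$). Our first result treats the next two degrees. Denote by $V$ the Stiefel manifold of orthonormal 2-frames in $\mathbf R^{n-1}$, which is empty if $n=2$. Denote by $W$ the bundle over $V$ formed by the orthogonal complements of the frames.

**Theorem 1.** *For any $n\ge2$,*

*a) $X_4^n$ is homotopy equivalent to $S^{n-2}$;*

*b) $X_5^n$ is homotopy equivalent to the Thom space of $W\oplus W$. In particular $\tilde H_i(X_5^n)\cong H_{i-2n+6}(V)$, the space $X_5^2$ is contractible, and $X_5^3\simeq\{pt\}\sqcup S^1\sqcup S^1$;*

*c) $X_6^2\simeq S^0$, and with integer coefficients*

$$H_i(X_6^n)\cong H_i(S^{n-2}\times X_5^n)\oplus H_{i-3n+9}(V)\oplus H_{i-3n+9}(V).$$

**Corollary.** *The space $X_6^3$ has seven components: one of unknots, one for each of the two trefoils, and four of figure-eight knots.*

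The second result concerns all degrees. Let $\mathrm{Emb}_n$ be the space of long knots, i.e. of smooth embeddings $\mathbf R^1\to\mathbf R^n$ equal to a fixed linear embedding near infinity. Straightening the tails of polynomial knots (see § 5.1) gives maps

$$X_d^n\to \mathrm{Emb}_n\quad(d\text{ odd}),\qquad X_d^n\to S^{n-2}\times \mathrm{Emb}_n\quad(d\text{ even}). \tag{1.2}$$

A map is *$\kappa$-connected* if it is bijective on $\pi_i$ for $i<\kappa$ and surjective on $\pi_\kappa$.

**Theorem 2.** *For any $d\ge4$ and $n\ge4$, the map (1.2) is $\kappa$-connected and is not $(\kappa+1)$-connected, where*

$$\kappa=\lceil d/2\rceil(n-4)+d-3.$$

Kim, Stemkoski and Yuen studied the region of trefoils of degree 5 in $\mathbf R^3$; see the account by Durfee and O'Shea [3, § 6]. Mishra and Raundal [4] gave lower bounds for the numbers of components of related spaces of degrees $\le7$. They conjectured that the knot $5_2$ does not occur in degree 6, in agreement with the Corollary. The related classification of rational sextics in $\mathbf{RP}^3$ is due to Mikhalkin and Orevkov [5]. The stabilization of cohomology under finite-dimensional approximation is part of Vassiliev's theory [2], and Theorem 2 gives its exact range on the level of homotopy. For $d=4$ it amounts to the known fact that the first nontrivial homotopy group of $\mathrm{Emb}_n$ has dimension $2n-6$, see [6].

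Our method is to fix all components of a knot but one, and to retain only the signs which the last component gives to the double points. The sharpness in Theorem 2 is proved by counting configurations of parallel chords, in the spirit of the combinatorial formulas of [7], with a weight system known from [8], [9].

## 2. Relations and Spaces of Signs

### 2.1. Chords and relations

Denote by $Q_d$ the linear span of $t,\dots,t^d$, and put $P_d=t^d+Q_{d-1}$. A *chord* (an elementary condition in [1]) is a point $x=(a,b)$ of the half-plane $\Psi=\{a\le b\}$. It is *degenerate* if $a=b$. Two chords *cross* if their endpoints interlace. Put

$$f[x]=\frac{f(b)-f(a)}{b-a}\ \ (f'(a)\text{ if }a=b),\qquad Z(g)=\{x\in\Psi\mid g[x]=0\}.$$

Thus $\Phi$ is an injective immersion if and only if $Z(\Phi)=\emptyset$.

In the coordinates $m=(a+b)/2$, $r=(b-a)^2/4$ we have, for $\deg f\le6$,

$$f[x]=f'(m)+rf'''(m)/6+r^2f^{(5)}(m)/120. \tag{2.1}$$

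With $y=3m^2+r$ this gives

$$t[x]=1,\quad t^2[x]=2m,\quad t^3[x]=y,\quad t^4[x]=4my-8m^3,\quad t^5[x]=y^2+4m^2y-16m^4. \tag{2.2}$$

The words *line* and *collinear* will refer to the $(m,y)$-plane. In it $\Psi$ is the convex domain $y\ge3m^2$, and $Q_3$ is the space of affine functions. The lines $m=\mathrm{const}$ are called *vertical*.

To a combination $\sum_{i=1}^kc_ix_i$ of distinct chords $x_i=(a_i,b_i)$, with $c_i\ne0$, assign the function

$$\omega=\sum c_i/q_i,\qquad q_i=(t-a_i)(t-b_i).$$

The value $\sum c_if[x_i]$ of the combination on $f$ is the sum of the residues of $f\omega$. It vanishes for all smooth $f$ exactly when $\omega=0$, and then we call the combination *trivial*. Trivial combinations correspond to cycles of the graph whose edges are the nondegenerate chords: triangles, quadrangles, etc.

**Definition 1.** A *relation of degree $e$* is a nontrivial combination vanishing on $Q_e$, considered up to a common factor. Equivalently, $0\ne\omega=O(t^{-e-2})$ at infinity.

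The denominator of such an $\omega$ has degree at least $e+2$, so $2k\ge e+2$. If $2k=e+2$, the relation is called *extremal*. In this case the $q_i$ are pairwise coprime and $\omega=\mathrm{const}/\prod q_i$. Hence

$$\prod_{j\ne i}q_j\ \text{ is a nonzero constant modulo }q_i. \tag{2.3}$$

Comparing the signs of this product at $a_i$ and $b_i$, we see that every chord of an extremal relation crosses an even number of the others.

**Lemma 1.** *The $e$ equations defining relations of degree $e$ have independent differentials, even along the variations which preserve all coincidences of endpoints. In particular, the set of such relations with $k$ chords has dimension at most $3k-e-1$.*

Indeed, suppose that the differential of $\sum c_if[x_i]$ vanishes for some $f\in Q_e$. Varying $c_i$ gives $f[x_i]=0$, so $f'$ vanishes at the double poles of $\omega$. Moving an endpoint $a$ then gives $\mathrm{Res}_af'\omega=0$. So $f'\omega$ has no poles. It vanishes at infinity, hence $f=0$. □

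The next lemma is linear algebra.

**Lemma 2.** *If a set $Z\subset\Psi$ carries no relation of degree $e$, then for any smooth $f$ there is $p\in Q_e$ with $p[x]=f[x]$ on $Z$. Otherwise, take a relation on $Z$ with the least number $k$ of chords. Then the functions $1/q_i$ are linearly independent, and any $k-1$ of these chords are independent on $Q_e$.* □

### 2.2. Spaces of signs

Let $B$ be a space of maps $g:\mathbf R^1\to\mathbf R^{n-1}$, let $F$ be an affine space of functions, and let $E(B,F)\subset B\times F$ be the set of embeddings. We assume that the set $\{x\in Z(g)\mid f[x]\le0\}$ is bounded, locally uniformly in $(g,f)$. This holds in all cases below, since either $f$ or a component of $g$ will be a monic polynomial of fixed odd degree $\ge3$, possibly plus a Schwartz function.

**Definition 2.** The *space of signs* $\hat B$ consists of the pairs $(g,N)$, where $g\in B$ and $N$ is a compact open subset of $Z(g)$.

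For such a pair choose a bounded open set $O\subset\Psi$ with $Z(g)\cap\bar O=N\subset O$. The pairs $(g_1,Z(g_1)\cap O)$, with $g_1$ close to $g$, form a basic neighborhood of $(g,N)$. So $\hat B\to B$ is a local homeomorphism, although $\hat B$ need not be Hausdorff. The map

$$\sigma:E(B,F)\to\hat B,\qquad \sigma(g,f)=(g,\{x\in Z(g)\mid f[x]<0\})$$

is continuous and has an open image, which we denote by $\hat B(F)$.

**Lemma 3.** *For any $U\subset\hat B(F)$, the map $\sigma^{-1}(U)\to U$ is a weak homotopy equivalence.*

Indeed, $\sigma$ has convex fibres, and through each point it has a local section with constant $f$. By a partition of unity, any map of a ball to $U$ can be lifted so as to extend a given lift of its boundary. □

In §§ 3 and 4 we split $\mathbf R^n$ into the line spanned by $(1,\dots,1)$ and its orthogonal complement $\mathbf R^{n-1}$. A map (1.1) becomes a pair $(g,f)$ with $g\in Q_{d-1}\otimes\mathbf R^{n-1}$ and $f\in P_d$. For even $d$, the coefficient of $t^{d-1}$ in $g$ is nonzero on $X_d^n$. We denote its direction by $v\in S^{n-2}$.

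## 3. Spaces of Polynomial Knots of Fourth and Fifth Degrees

### 3.1. Proof of Theorem 1a)

On $Q_4$ consider the heat flow $H_\tau p=p+\tau p''$, $\tau\ge0$, with the constant term dropped. By (2.1),

$$(H_\tau p)[m,r]=p[m,r+6\tau]. \tag{3.1}$$

Hence this flow preserves $X_4^n$. It also preserves the subset where the cubic $\langle g,v\rangle$ has positive derivative everywhere, and it takes every compact set into this subset. This subset is a bundle over $S^{n-2}$ with convex fibres. □

### 3.2. The signs in degree 5

Let $B=Q_4\otimes\mathbf R^{n-1}$, so that $X_5^n=E(B,P_5)$.

Call $g$ *special* if $Z(g)$ consists of three collinear chords $x_1,x_2,x_3$ with $m_1<m_2<m_3$. In this case a combination $c_1x_1-x_2+c_3x_3$ with $c_1,c_3>0$ vanishes on $Q_3$. Some component of $g$ has degree 4, so it vanishes on $Q_4$ as well. Denote its value on $t^5$ by $\Delta$.

**Lemma 4.** *The only pairs $(g,N)\in\hat B$ not belonging to $\hat B(P_5)$ are those with $g$ special and either $N=\{x_2\}$, $\Delta\le0$, or $N=\{x_1,x_3\}$, $\Delta\ge0$.*

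*Proof.* Suppose first that the components of $g$ are multiples of one polynomial. If its degree is at most 3, then $Z(g)$ is empty or connected. Otherwise a translation reduces it to $t^4+\alpha t^2+\beta t$.

For $\beta=0$, the set $Z(g)$ is connected. For $\beta\ne0$, it is given by $r=-m^2-\alpha/2-\beta/(4m)\ge0$. This function of $m$ is monotone on one half-axis and concave on the other. So $Z(g)$ consists of an unbounded component and at most one compact component, and a vertical line separates them.

In each of these cases some $p\in Q_2$ is negative on $N$ and positive on $Z(g)\setminus N$. Then $t^5+Cp$ realizes $N$ for large $C$.

If the components of $g$ are not all proportional, then $Z(g)$ lies on a line. By (2.2), it is a vertical ray, or it has at most two points, or $g$ is special. In the first two cases all signs are realized. In the last one, the only restriction on the three values of $f\in P_5$ is $c_1f[x_1]-f[x_2]+c_3f[x_3]=\Delta$. □

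Let $\hat\Theta\subset\hat B(P_5)$ be the set of pairs with $g$ special and $N=\{x_2\}$. Put $\Theta=\sigma^{-1}(\hat\Theta)$.

**Lemma 5.** *The space $X_5^n\setminus\Theta$ is weakly contractible, and $\Theta$ is weakly equivalent to $V$.*

*Proof.* By (3.1) the heat flow lifts to $\hat B$: shift $N$ down by $6\tau$ and intersect it with $\Psi$. If $H_\tau g$ is special, then so is $g$, with the same $m_i$ and $c_i$. By (2.2),

$$\Delta(H_\tau g)=\Delta(g)-24\tau(c_1m_1^2-m_2^2+c_3m_3^2),$$

and the expression in brackets is positive. By Lemma 4 the flow therefore preserves $\hat B(P_5)\setminus\hat\Theta$. It takes any compact family into the contractible section $\{N=\emptyset\}\cong B$. Lemma 3 gives the first assertion.

A special $g$ can be written uniquely as $g_4u_1+g_3u_2$, where $u_1,u_2\in\mathbf R^{n-1}$ are independent, $g_4\in t^4+Q_2$ and $g_3\in P_3$. Write $g_3[x]=y-\alpha m-\beta$. By (2.2), the pair $(g_3,g_4)$ is determined by $m_1<m_2<m_3$ and $\beta$. For any fixed $m_i$, the conditions $x_i\in\Psi$ and $\Delta>0$ hold for large $\beta$ and persist as $\beta$ grows. So the set of such pairs $(g_3,g_4)$ is contractible, and $\hat\Theta\simeq V$. □

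### 3.3. Proof of Theorem 1b)

For $n=2$ the set $\Theta$ is empty, and Lemma 5 finishes the proof.

Let $n=3$. The knot type is locally constant [3, Proposition 9]. The connected set $X_5^3\setminus\Theta$ contains a knot with a monotone component, so it consists of unknots. The set $\Theta$ has two components. One of them contains Shastri's trefoil $(t^3-3t,\ t^4-4t^2,\ t^5-10t)$ [10], for which the values $f[x_i]$ are $1,-1,1$. The other contains its mirror image. Hence $\Theta$ is open and closed in $X_5^3$.

For any $n\ge3$, the set $\Theta$ is obtained from that for $n=3$ by the isometric embeddings $\mathbf R^2\to\mathbf R^{n-1}$. Therefore it is closed in $X_5^n$, and it is open in the manifold of knots with $\mathrm{rank}\,g=2$. Its normal bundle is $Q_2\otimes W\cong W\oplus W$. The complement of this closed submanifold is contractible, so $X_5^n$ is equivalent to the Thom space of its normal bundle. □

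The same argument applies to the invariant convex subset $P_4\times Q_3$ of $B$ and gives the following.

**Proposition 1.** *The space of embeddings in $P_4\times Q_3\times P_5$ has three contractible components, formed by the unknots and by the two trefoils.* □

## 4. Space of Polynomial Knots of Sixth Degree

We need two propositions, which are proved in § 6.

**Proposition 2.** *Let $g\in P_5$, and let $(g,f)$ be an embedding into $\mathbf R^2$. Then there is $p\in Q_3$ such that $p[x]$ and $f[x]$ have the same sign for all $x\in Z(g)$.*

**Proposition 3.** *The space $Y$ of embeddings in $(t^4,t^5,t^6)+(Q_3)^3$ has five components, and all of them are acyclic.*

### 4.1. Reduction to the space $Y$

Rescaling $\mathbf R^{n-1}$, we replace $X_6^n$ by the equivalent space $X=E(B,P_6)$. Here $B$ consists of the maps $gv+h$ with $v\in S^{n-2}$, $g\in P_5$ and $h\in Q_4\otimes v^\perp$.

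The set $Z(g)$ is compact, so the signs of $p\in Q_4$ are also realized by $t^6+Cp$ for large $C$. Thus $\hat B(Q_4)\subset\hat B(P_6)$. Let $X'\subset X$ be the pre-image of $\hat B(Q_4)$. By Lemma 3,

$$X'\simeq E(B,Q_4)\cong S^{n-2}\times X_5^n, \tag{4.1}$$

where the homeomorphism sends $(gv+h,p)$ to $(v,(h+pv,g))$.

All knots with $h=0$ lie in $X'$ by Proposition 2. Suppose that the span of the components of $h$ contains a nonzero $p\in Q_3$. A power of $p$ has degree 6 and vanishes on the chords of $Z(p)$. Subtracting multiples of this power and of $g$, we reduce any $f\in P_6$ to an element of $Q_4$ without changing its signs. So these knots lie in $X'$ too.

Hence $X\setminus X'$ lies in the submanifold $X_1$ where $h=\lambda h_0w$, with $\lambda>0$, $h_0\in P_4$ and $(v,w)\in V$. In particular $X=X'\simeq S^0$ for $n=2$.

For $n\ge3$, the submanifold $X_1$ has codimension $3n-9$ and normal bundle $Q_3\otimes W$. Linear changes of the three polynomials identify it with $V\times\mathbf R^4\times Y$, and identify $X\setminus X'$ with $V\times\mathbf R^4\times(Y\setminus Y')$. Here $Y'\subset Y$ is the open set where the signs of the sextic can be realized by an element of $Q_3$.

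By Lemma 3 and Proposition 1, $Y'$ has three contractible components, of different knot types. By Proposition 3, the group $H_*(Y,Y')$ is therefore $\mathbf Z^2$, concentrated in dimension 0. Poincaré duality in the orientable manifolds $X$ and $X_1$ gives

$$H_i(X,X')\cong H_{i-3n+9}(V)\otimes H_0(Y,Y')\cong H_{i-3n+9}(V)^2. \tag{4.2}$$

### 4.2. The splitting

Suppose that a map $(h_0,g,f)\in(t^4,t^5,t^6)+(Q_3)^3$ has finite $Z(h_0,g)$, and that $Z(h_0,g,f)$ consists of three non-collinear chords $x_1,x_2,x_3$. Let $p_1,p_2,p_3\in Q_3$ be the dual basis. The alternating sum of the eight knots $(h_0,g,f+\varepsilon\sum\pm p_i)$, with $\varepsilon$ small, will be called a *cubical class*.

**Lemma 6.** *Cubical classes generate $H_0(Y,Y')$.*

*Proof.* Every component of $Y$ contains a knot with generic $(h_0,g)\in\mathbf R^6$. The set $Z(h_0,g)$ is then finite.

No three of its chords are collinear. Indeed, their dependence would hold on $Q_5$, so they would form a triangle. This happens only for a 5-dimensional set of pairs $(h_0,g)$.

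No four of the planes $\{f[x]=0\}\subset t^6+Q_3$, $x\in Z(h_0,g)$, have a common point. Indeed, the four chords would form a quadrangle or carry a relation of degree 6, and they would determine $(h_0,g)$. By Lemma 1 this again leaves at most five parameters.

Consider the chambers of this arrangement of planes. An unbounded chamber contains a ray with some direction $p\in Q_3$. Since $p$ vanishes on at most two of the chords, a perturbation of $p$ realizes the signs of the chamber. So this chamber lies in $Y'$.

Fix a generic linear function on $t^6+Q_3$. For a bounded chamber take the vertex where this function is maximal. The cubical class at this vertex expresses the chamber through seven chambers on which the function has a greater supremum. The lemma follows by descending induction. □

Given a cubical class, consider the knots

$$\Big(gv+h_0w+\varepsilon\sum p_iu_i,\ \ f+\varepsilon\sum s_ip_i\Big),$$

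where $(v,w)\in V$ and $(u_i,s_i)$, $i=1,2,3$, are unit vectors in $W\oplus\mathbf R$. They form an orientable bundle over $V$ with fibre $(S^{n-3})^3$. It meets $X_1$ transversally along the eight sections $u_1=u_2=u_3=0$, with signs $s_1s_2s_3$ up to a common sign.

So the pre-image of a cycle $z$ of $V$ in this bundle is a cycle of $X$ whose class in (4.2) is the product of $\pm z$ and the cubical class. By Lemma 6, the map $H_*(X)\to H_*(X,X')$ is split surjective. Together with (4.1) and (4.2) this proves Theorem 1c). □

*Proof of the Corollary.* For $n=3$ the manifold $V$ consists of two circles. So each of the two components of $Y$ not meeting $Y'$ gives two components of $X$. There is a figure-eight knot of degrees $(4,5,6)$, due to McFeron (see [3]). Thus one of these two components of $Y$ consists of figure-eight knots.

The involution $(f_1,f_2,f_3)(t)\mapsto(f_1,-f_2,f_3)(-t)$ of $Y$ takes figure-eight knots to figure-eight knots. If it preserved this acyclic component, it would have a fixed point there by Smith's theorem. A fixed knot is symmetric with respect to a plane which it meets only at $t=0$. It is therefore the connected sum of a knot and its mirror image, whereas the figure-eight knot is prime. So the involution exchanges the two components. □

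## 5. The Stable Range

In this section we prove Theorem 2.

### 5.1. A chain of spaces

Let $e$ be the greatest even number less than $d$. Put $F_1=\dots=F_{n-1}=P_{e+1}$ and $F_n=t^d+Q_e$. Let $\mathcal S$ be the Schwartz space. Denote by $E_j$ the space of embeddings with $f_i\in F_i+\mathcal S$ for $i\le j$ and $f_i\in F_i$ for $i>j$. Then

$$E_0\subset E_1\subset\dots\subset E_n.$$

Call an embedding *$R$-monotone* if $f_1[a,b]>0$ whenever $\max(|a|,|b|)\ge R$. Every compact family in $E_n$ or in $\mathrm{Emb}_n$ is $R$-monotone for large $R$. Its tails can be replaced by tails of the other kind without losing this property. The $R$-monotone embeddings with a given restriction to $[-R,R]$ form a convex set, so the replacement is unique up to homotopy. This identifies $E_n$ with $\mathrm{Emb}_n$ up to weak equivalence.

For odd $d$ we have $E_0=X_d^n$, and (1.2) is the inclusion $E_0\to E_n$.

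For even $d$, rotate the plane spanned by $v$ and $(1,\dots,1)$ through a right angle, so that $v$ takes a fixed direction. Then straighten the tails in this direction. This defines (1.2) as a map over $S^{n-2}$. A linear change of coordinates identifies the fibre of the bundle $X_d^n\to S^{n-2}$ with $E_0\times\mathbf R^2$. So on the fibres (1.2) is again equivalent to $E_0\to E_n$.

In both cases it remains to find the connectivity of the pair $(E_n,E_0)$.

### 5.2. The lower bound

**Proposition 4.** *Every pair $(E_j,E_{j-1})$ is $\kappa$-connected.*

*Proof.* Let $B$ be the affine space formed by all components except the $j$-th. By Lemma 3 we can pass to the pair $(\hat B(F_j+\mathcal S),\hat B(F_j))$. By Lemma 2, these two spaces differ only over those $g$ for which $Z(g)$ carries a relation of degree $e$. Take such a relation with the least number $k\le e+1$ of chords.

If $j\le n-2$, the last two components of $g$ are polynomials. Together with $Q_e$ they span $Q_d$, so the relation has degree $d$ and $k-1\ge\lceil d/2\rceil$. Its chords impose at least $(n-1)(k-1)$ independent conditions on $g$. By Lemma 1, the codimension of the set of such $g$ is at least

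$$(n-1)(k-1)-(3k-d-1)=(n-4)(k-1)+d-2\ge\kappa+1. \tag{5.1}$$

If $j\ge n-1$, at most one component of $g$ is required to be a polynomial. So there are at least $(n-1)k-1$ conditions. Since $k\ge e/2+1=\lceil d/2\rceil$, the codimension is at least

$$(n-1)k-1-(3k-e-1)=(n-4)k+e\ge\kappa+1.$$

These conditions are already independent on a fixed finite-dimensional space of perturbations. For the polynomial components take $Q_e$. For the others take the products of $\exp(-t^2)$ with polynomials of degree $\le2e+1$.

By Sard's theorem, a map of a ball of dimension $\le\kappa$ to $B$ can be moved off all such $g$ by an arbitrarily small homotopy. Small homotopies lift along the local homeomorphism $\hat B\to B$, and both our subspaces are open. This proves the proposition. □

### 5.3. A chain of relations

For the rest of § 5 put $k=\lceil d/2\rceil+1$. This is the least possible number of chords in a relation of degree $d$. Let $\mathcal R$ be the space of relations of degree $d$ with $k$ chords.

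For even $d$ these relations are extremal. For odd $d$ the denominator of $\omega$ has degree at least $2k-1$, so there is at most one coincidence between endpoints of different chords. By Lemma 1, the relations without degenerate chords form a manifold of dimension $3k-d-1$. Those with a coincidence form hypersurfaces in it, which we call *walls*. On the two sides of a wall the two endpoints occur in opposite orders.

If all $2k$ endpoints are distinct, define the *weight* of the relation as the number, modulo 2, of Hamiltonian cycles in the crossing graph of its chords. Let $\mathcal C\subset\mathcal R$ be the closure of the set of relations of weight 1.

Near a relation with a degenerate chord, this chord crosses at most one other, so the weight is 0. Hence $\mathcal C$ is a manifold with boundary. Its boundary consists of the walls where the weight jumps.

On a wall, two chords are sides of a triangle. The same function $\omega$ can be written using any two of the three sides, since its residues at the three vertices are nonzero. We call the three resulting points of $\mathcal R$ *associated*.

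**Lemma 7.** *If one of three associated points lies in $\partial\mathcal C$, then so do the others.*

This is the four-term relation for Hamiltonian cycles, see [8], [9, Proposition 1.2]. Indeed, walls occur only for $k\ge4$. Hamiltonian paths with given ends in the graph of the other $k-2$ chords then define an alternating bilinear form $\beta$ on $\mathbf Z_2^{k-2}$. Let the vectors $\xi_1,\xi_2,\xi_3$ record which of these chords cross the three sides. The three jumps of the weight are the numbers $\beta(\xi_i,\xi_j)$, $i<j$. They are equal because $\xi_1+\xi_2+\xi_3=0$. □

**Lemma 8.** *There is a relation $\rho=\sum c_ix_i$ in $\mathcal R$, with distinct endpoints and of weight 1, such that*

*a) it is the only relation of degree $e$ on its chords;*

*b) the polynomials of $L=\{p\in Q_d\mid p[x_1]=\dots=p[x_k]=0\}$ vanish simultaneously on no other chord, and at each $x_i$ the differentials of the functions $p[x]$, $p\in L$, span the cotangent plane of $\Psi$.*

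*Proof.* For $d=5$ take the four double points of the curve given by the Chebyshev polynomials of degrees 3 and 5. Their endpoints are

$$\cos(\pi i/15),\ \cos(\pi j/15),\qquad \{i,j\}=\{1,11\},\{2,8\},\{4,14\},\{7,13\}. \tag{5.2}$$

The crossing graph is a 4-cycle. These chords lie on the line defined by the cubic. By (2.2) they are the four simple zeros of the quintic on this line, and they have rank 3 on $Q_4$. This gives all assertions.

Let $d\ne5$. Fix $u_1<\dots<u_k$, and join $u_j-\alpha_j$ to $u_{j+1}+\alpha_{j+1}$, with $j$ taken modulo $k$. Let $\Pi=\prod q_j$ and $\Pi_j=\Pi/((t-u_j)^2-\alpha_j^2)$. The function $\omega=1/\Pi$ is a combination of the $1/q_j$ if its residues at the two ends of each chord are opposite. The sum of all its residues is zero, so this condition is

$$\alpha_j\Pi_j(u_j-\alpha_j)=\alpha_{j+1}\Pi_{j+1}(u_{j+1}+\alpha_{j+1}),\qquad j=1,\dots,k-1. \tag{5.3}$$

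At $\alpha=0$ all $\Pi_j(u_j)$ are positive. By the implicit function theorem, (5.3) has solutions with all $\alpha_j>0$ arbitrarily small. They give relations of degree $2k-2\ge d$ whose crossing graph is a $k$-cycle.

Put $\mu=2k-d\in\{2,3\}$. We claim that if a) or b) fails, then some two-dimensional space of polynomials of degree $\le\mu$ contains a nonzero multiple of every $q_j$.

If a) fails, there is a second relation $\omega'=\sum c'_j/q_j=O(t^{-e-2})$. Take the span of $\Pi\omega$ and $\Pi\omega'$. The polynomial $\Pi(c_j\omega'-c'_j\omega)$ is divisible by $q_j$.

If b) fails, there is a function $\omega'=\eta+\sum c'_j/q_j=O(t^{-d-2})$. Here either $\eta=1/q$ for a new chord, or $\eta=\ell/q^2$ with $q=q_i$ and $\ell\ne0$ of degree $\le1$. Take the span of $q\Pi\omega=q$ and $q\Pi\omega'$. The polynomial $q\Pi(c_j\omega'-c'_j\omega)$ is divisible by $q_j$ whenever $q_j\ne q$. This proves the claim.

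Suppose that this happens for a sequence $\alpha\to0$. In the limit we get a pencil of binary forms of degree $\mu$ which contains, for each $j$, a nonzero form vanishing at $u_j$ and $u_{j+1}$. Let $b\le\mu-1$ be the degree of its common factor. The pencil defines a rational function of degree $\mu-b$. It takes equal values at $u_j$ and $u_{j+1}$ unless one of them is a root of the common factor.

Deleting these roots cuts the cycle $u_1,\dots,u_k$ into at most $\max(b,1)$ pieces, each lying in one fibre of the function. Therefore

$$k\le b+\max(b,1)(\mu-b)\le2\mu-2.$$

But $k\ge3$ if $\mu=2$, and $k\ge5$ if $\mu=3$. So a) and b) hold for small $\alpha$. □

### 5.4. The upper bound

**Definition 3.** A relation $\sum c_ix_i$ is *aligned* by a knot $\Phi$ if the nonzero vectors $c_i\Phi[x_i]$ all have the same direction.

A knot from $E_0$ aligns no relation of degree $d$, since the sum of these vectors is zero. Alignment is given by $(n-1)(k-1)$ equations, and by (5.1) this number equals $\dim\mathcal C+\kappa+1$.

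**Lemma 9.** *There is a family $(M,\partial M)\to(E_1,E_0)$, where $M$ is a ball of dimension $\kappa+1$, for which the alignment equations have exactly one solution in $M\times\mathcal C$. This solution is transversal and lies in the interior.*

*Proof.* Take $\rho$ from Lemma 8. By a), the maps $g\in F_2\times\dots\times F_n$ with all $g[x_i]=0$ form a nonempty affine space parallel to $(L\cap Q_e)^{n-1}$. The components of any such $g$, together with $L\cap Q_e$, span $L$.

So a nonzero functional on $L$ kills all components of $g$ only on an empty set or on a subspace of codimension $n-1\ge3$. The functionals occurring in b) depend on at most two parameters. Hence we can choose $g_0$ with $Z(g_0)=\{x_1,\dots,x_k\}$ and such that $x\mapsto g_0[x]$ is an immersion at each $x_i$.

Near $(g_0,\rho)$ consider the map

$$\gamma\Big(g,\sum c'_ix'_i\Big)=(g[x'_1],\dots,g[x'_{k-1}])\in\mathbf R^{(n-1)(k-1)}.$$

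It is a submersion in $g$. It is an immersion along $\mathcal R$. Indeed, the relation expresses $g_0[x'_k]$ through the other values, so a vector in the kernel moves no chord, and then it is zero by a).

Choose a small affine ball $M$ of dimension $\kappa+1$, centered at $g_0$, so that $\gamma$ is a local diffeomorphism on $M\times\mathcal R$ at $(g_0,\rho)$. For $g\in M$, the set $Z(g)$ has at most one chord near each $x_i$ and no others. A relation of degree $e$ on $Z(g)$ has degree $d$, so it is close to $\rho$. Such a relation therefore exists only for $g=g_0$.

Choose $f_0\in F_1+\mathcal S$ with $c_if_0[x_i]>0$. Shrinking $M$, we may assume that all $(f_0,g)$ are embeddings. For $g\ne g_0$ the signs of $f_0$ are realized in $F_1$, by Lemma 2. A partition of unity gives embeddings $(f_g,g)$ with $f_g=f_0$ near $g_0$ and $f_g\in F_1$ near $\partial M$.

Any relation in $\mathcal R$ vanishes on $g$. So if it is aligned by $(f_g,g)$, all its chords lie in $Z(g)$. The only solution is thus $(g_0,\rho)$.

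Near this point, alignment means that the vectors $g[x'_i]/f_0[x'_i]$ are equal. Their combination with the positive coefficients $c'_if_0[x'_i]$ is zero. So these equations differ from $\gamma=0$ by an invertible linear change, and the solution is transversal. □

Suppose now that $(E_n,E_0)$ is $(\kappa+1)$-connected. Then the family of Lemma 9 extends to a smooth family in $E_n$ over a ball $D$ of dimension $\kappa+2$, with $M\subset\partial D$ and with $\partial D\setminus M$ mapped to $E_0$.

Schwartz perturbations vary the vectors $\Phi[x_i]$ independently. After a perturbation in the interior of $D$, we may therefore assume that:

(i) the alignment equations are transversal on $D\times\mathcal C$ and on $D\times\partial\mathcal C$;

(ii) if $d$ is odd, no knot over the interior of $D$ aligns a relation of degree $e$ with $k-1$ chords along the vector $(1,\dots,1)$.

In (ii) there are $(n-1)(k-1)$ equations. By Lemma 1 there are at most $\kappa+2+(3k-d-3)$ unknowns, which is one less.

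Let $\Gamma\subset D\times\mathcal C$ be the one-dimensional manifold of solutions.

**Lemma 10.** *$\Gamma$ is compact.*

*Proof.* Take a sequence in $\Gamma$, normalized by $\sum|c_i|=1$. We may assume that the knots and the $c_i$ converge, and that each chord converges or tends to infinity.

If all chords converge, the limit of $\sum c_i\Phi[x_i]$ is nonzero by alignment. So the limit combination is nontrivial. It is a relation of degree $d$, hence still has $k$ chords, and it gives a point of $\Gamma$.

Suppose that some chords tend to infinity. On them $f_1[x_i]>0$, so their coefficients have one sign, say positive. The relation vanishes on $t^{e+1}$, and $t^{e+1}[x]\ge\mathrm{const}\cdot|x|^e$, where $|x|=\max(|a|,|b|)$. So $c_i|x_i|^e$ is bounded for these chords. Hence $c_i\to0$, and $c_ip[x_i]\to0$ for all $p\in Q_e$.

The other chords thus converge to an aligned relation of degree $e=2k-4$. Therefore exactly one chord escapes, and the limit relation is extremal.

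If $d$ is even, each remaining chord crosses an even number of chords both before and after the escaping one is deleted. So the escaping chord crosses no other, and the weight is 0. This is a contradiction.

If $d$ is odd, the direction of $\Phi[x]$ on the escaping chord tends to that of $(1,\dots,1)$. So all vectors $c_i\Phi[x_i]$ of the limit relation have this direction. By (ii), the limit knot lies over $\partial D$, where $f_n\in P_d$. The value of the limit relation on $t^d$ then equals its value on $f_n$, which is positive. But it is also the limit of minus the contribution of the escaping chord, which is not positive. □

The boundary of $\Gamma$ consists of the point given by Lemma 9 and of points over $\partial\mathcal C$. We show that the latter come in pairs.

At such a point, the images of the three vertices of the triangle lie on a line parallel to the common direction. Number the vertices in this direction. Let $r_1,r_2,r_3$ be the residues of $\omega$ at them; they are nonzero and have sum zero. The relation using the two sides at vertex 2 is aligned if and only if $r_1<0<r_3$. For vertex 1 the condition is $r_2,r_3>0$, and for vertex 3 it is $r_1,r_2<0$.

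So if one of three associated relations is aligned, then exactly two are. By Lemma 7 both lie in $\partial\mathcal C$.

Thus the compact one-dimensional manifold $\Gamma$ has an odd number of boundary points. This contradiction and Proposition 4 prove Theorem 2. □

## 6. Proof of Propositions 2 and 3

### 6.1. Proof of Proposition 2

By (2.1), $g[x]=r^2+A(m)r+C(m)$, where $A=g'''/6$ and $C=g'$. Put $\delta=A^2-4C$. The function $C$ is concave on the segment $I=\{A\le0\}$ and convex on either side of it. So the set $K=\{m\in I\mid C\ge0\}$ is connected or empty.

The set $Z(g)$ is the union of two graphs. The smaller root $r_-$ gives a graph over $K\cap\{\delta\ge0\}$. The greater root $r_+$ gives a graph over

$$J=\{C\le0\}\cup(K\cap\{\delta\ge0\}).$$

*Case 1: $K\ne\emptyset$ and $\delta>0$ on $K$.* Then $A<0$ on $K$, so $C<0$ at the ends of $I$ and $J$ is a segment. The two graphs are disjoint and connected. It is enough to separate them strictly by a line.

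If this is impossible, Helly's theorem gives three points with increasing $m$, lying alternately on the two graphs, for which it is already impossible. Draw the line through the first and the third point. At the middle value of $m$ it passes on or below the middle point if that point lies on the lower graph, and on or above it otherwise.

So $g[x]\ge0$ at three points of this line. Between any two consecutive ones the line passes between the two graphs, where $g[x]<0$. By (2.2), $g[x]$ restricts to the line as a quartic in $m$ with leading coefficient $-16$. It would have three local maxima, which is impossible.

*Case 2: the remaining situations.* Now each component of $K\cap\{\delta\ge0\}$ contains a zero of $\delta$. So the components of $Z(g)$ correspond to those of $J$. If the sign of $f[x]$ changes at most once along $J$, it is realized in $Q_2$. We exclude two changes.

The set $\{C\le0\}$ has at most two components. A component of $J$ disjoint from it lies in $\{A<0,\ C>0\}$ and is a bounded component of $\{\delta\ge0\}$. There is at most one such component, since $\delta$ is a quartic with positive leading coefficient.

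Hence two changes require exactly three components of $J$. The exceptional one is in the middle. Indeed, it lies in the interval $\{m\in I\mid C>0\}$, which also contains the maximum of $C$ between the two components of $\{C\le0\}$.

Take a shortest chord $(a,b)\in Z(g)$ over the middle component. It is nondegenerate, since $C>0$ there. If $g\ne g(a)$ between $a$ and $b$, a small change of the level gives a shorter chord in the same component. So $g(u)=g(a)$ for some $u\in(a,b)$.

The shorter chords $(a,u)$ and $(u,b)$ lie over the outer components, where $f[x]$ has one sign. The number $f[a,b]$ is a convex combination of $f[a,u]$ and $f[u,b]$, so it has this sign too. □

### 6.2. Extremal relations of degree 6

Let $t_1\le\dots\le t_8$ and $\Pi=\prod(t-t_i)$. If $t_j<t_{j+1}$, denote by $(-1)^js_j$ the sum of the residues of $1/\Pi$ at the points $\le t_j$. If $t_j=t_{j+1}$, put $s_j=\infty$. For simple roots the following lemma is a case of the parametrization of polynomial vector fields in [11].

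**Lemma 11.** *The map $(t_i)\mapsto(s_j)$ is a homeomorphism of the space of such sequences, modulo translations, onto $(0,\infty]^7$.*

*Proof.* The number $s_j$ is the divided difference of $\prod_{i>j}(t_i-t)^{-1}$ at $t_1,\dots,t_j$. By the Leibniz rule it is a sum of products of seven factors $(t_i-t_l)^{-1}$, $l\le j<i$. One of the products contains $(t_{j+1}-t_j)^{-1}$. So the map is continuous, and $0<s_j\le\mathrm{const}\cdot(t_{j+1}-t_j)^{-7}$. In particular it is proper.

It sends each open face to an open face of the same dimension. If a variation $\dot\Pi$ within a face preserves all residues, then $\dot\Pi/\Pi^2=(p/\Pi)'$ with $\deg p<8$. The order at infinity forces $p$ to be constant, so the variation is a translation. On each face we thus have a proper local homeomorphism of open cells, which is a bijection. □

**Lemma 12.** *The space of extremal relations of degree 6 with non-collinear chords is a disjoint union of two open 5-cells and of several spaces having a half-open interval as a direct factor.*

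*Proof.* The pairing of the endpoints $t_1,\dots,t_8$ is locally constant. A chord $(t_i,t_j)$ requires that $i,j$ have different parity and that $s_{i-1}+s_i=s_{j-1}+s_j$, where $s_0=s_8=0$. For a chord $(t_j,t_{j+1})$, possibly degenerate, the condition reads $s_{j-1}=s_{j+1}$, and $s_j\in(0,\infty]$ is free.

So each pairing gives a connected or empty set. It has a factor $(0,\infty]$ if two neighbors are paired. Otherwise it is an open cell or is empty. The pairings of odd with even indices which pair no neighbors are

$$(16)(25)(38)(47),\qquad(14)(27)(36)(58),\qquad(18)(25)(36)(47). \tag{6.1}$$

The collinear relations form a closed set, and we show that it is open too. Allow the $q_i$ to be arbitrary monic quadratic polynomials. By Lemma 1 the relations then form a 5-manifold near our points. By invariance of domain, it is enough to include each collinear relation in a 5-parameter collinear family.

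On a vertical line any four points are dependent on $Q_6$ by (2.1), which gives such a family. Any other line is defined by a cubic $p$, and $Q_6$ is spanned by $p,p^2,t,t^2,t^4,t^5$. By (2.2), four points of this line are dependent exactly when they are the zeros on it of some $g\in t^5+\langle t,t^2,t^4\rangle$. Varying $p$ and $g$ gives five parameters.

The first pairing in (6.1) is collinear by the example (5.2). The second occurs by (5.3). It is not collinear: chords on a vertical line do not cross, and for $p\in P_3$ the equalities $p(t_1)=p(t_4)$, $p(t_5)=p(t_8)$ imply $p(t_2)>p(t_4)>p(t_5)>p(t_7)$.

Denote by $U$ the set of relations with the third pairing. Take a triangle $u_1<u_2<u_3$ and put $q=\prod(t-u_j)$. Take a chord $(a,b)$ with $a<u_1$, $b>u_3$ and $q(a)=-q(b)$. Split the vertices into $u_j\pm\alpha_j$ as in Lemma 8.

The conditions for a relation are (2.3) for the chord $(a,b)$, and (5.3) for $j=1,2$, where $\Pi$ now includes the factor $(t-a)(t-b)$. At $\alpha=0$ all $\Pi_j(u_j)$ are negative, and $(q^2)'(b)\ne0$. So these equations determine $\alpha_2,\alpha_3,b$ smoothly in terms of $u_1,u_2,u_3,a,\alpha_1$, and all $\alpha_j$ have the same sign.

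Near this configuration, $U$ is therefore the half $\alpha_1>0$ of a 5-manifold. The line of the triangle is $Z(q)$, which does not contain $(a,b)$. So $U$ is nonempty and not collinear. □

### 6.3. Proof of Proposition 3

Put $\mathcal A=(t^4,t^5,t^6)+(Q_3)^3\cong\mathbf R^9$. Call a finite set $T\subset\Psi$ *admissible* if $T\subset Z(\Phi)$ for some $\Phi\in\mathcal A$. Equivalently, every combination of its chords vanishing on $Q_3$ vanishes on $Q_6$. If $T$ is not collinear, then $\Phi$ is unique.

**Lemma 13.** *The admissible sets are: sets of at most two chords; non-collinear triples; triangles; triangles with an additional chord off their line; quadrangles; the sets of Lemma 12; and sets of five or six edges of a complete graph on four points.*

*Proof.* For $|T|\le4$ this holds because a relation of degree 6 has at least four chords. Let $|T|\ge5$. If the functions $1/q_i$ span at most three dimensions, then $T$ lies in a complete graph on four points.

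Otherwise four of them are independent. Their chords are dependent on $Q_3$, so they carry an extremal relation and have no common endpoints. A fifth chord cannot form a cycle with them. Hence any four of these five chords carry an extremal relation.

By (2.3), the product of any three of $q_2,\dots,q_5$ is a nonzero constant modulo $q_1$. So these four polynomials are proportional modulo $q_1$, and their cubes are nonzero constants. Since $q_1$ has real roots, they are themselves constant modulo $q_1$. Thus the five chords lie on a vertical line. Any three of them are then dependent on $Q_3$, which is a contradiction. □

We now use the simplicial resolution of $\mathcal A\setminus Y$, see [2]. Its fibre over $\Phi$ is the simplex spanned by the finite set $Z(\Phi)$. It is proper because one component of $\Phi$ has odd degree.

Let $\mathcal T_k$ be the space of pairs $(\Phi,T)$ with $T\subset Z(\Phi)$ and $|T|=k$. Denote by $\bar H$ the closed (Borel–Moore) homology, and by $\pm\mathbf Z$ the sign local system. The groups $\bar H_j(\mathcal T_k;\pm\mathbf Z)$ form the first term of a spectral sequence converging, by Alexander duality, to $\tilde H^{9-j-k}(Y)$.

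The configuration spaces of $k\ge1$ points in $\Psi$ or in a closed ray have a half-open interval as a factor. So do those of $k\ge2$ points in a segment. Their closed homology vanishes with any local coefficients. Hence $\mathcal T_1$ and $\mathcal T_2$ contribute nothing. The spaces of all triples and of collinear triples have trivial closed homology, so the non-collinear triples contribute nothing either.

The line of a triangle cuts $\Psi$ into a part homeomorphic to a closed half-plane and a strip $[0,1]\times\mathbf R$. Together with Lemmas 12 and 13, this leaves the following generators.

| Sets $T$ | $k$ | $j$ | number | $9-j-k$ |
|---|---|---|---|---|
| triangles | 3 | 6 | 1 | 0 |
| triangles with a chord | 4 | 4 | 1 | 1 |
| quadrangles | 4 | 4 | 3 | 1 |
| extremal relations | 4 | 5 | 2 | 0 |
| five edges | 5 | 4 | 6 | 0 |
| six edges | 6 | 4 | 1 | $-1$ |

So $\chi(Y)=1+9-4-1=5$, and $H^i(Y)=0$ for $i\ge2$ with any coefficients. In particular $H_1(Y;\mathbf Z)$ is free. It remains to prove that $H^1(Y;\mathbf Z_2)=0$.

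Let $\mathcal T_4^0\subset\mathcal T_4$ be the closed subset formed by the quadrangles and the triangles with a chord. We must show that $\bar H_4(\mathcal T_4^0;\mathbf Z_2)$ is spanned by the boundaries of the five-edge cells and of the cells of Lemma 12.

Fix the triangle $(-1,0,1)$. Let the additional chord run over the segment $\Lambda=\Psi\cap\{y=R\}$, with $R$ large. This arc misses the closure of the quadrangles, which adds only degenerate chords at the vertices of triangles. A class in $\bar H_4(\mathcal T_4^0;\mathbf Z_2)$ is determined by its multiplicities on the three cells of quadrangles and by its intersection number with $\Lambda$.

The boundary of a five-edge cell is obtained by deleting one edge in all possible ways. It contains exactly one cell of quadrangles, and each of the three cells occurs in this way. It meets $\Lambda$ an even number of times, because the vertex outside a triangle is joined to it by exactly two edges.

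Consider the boundary of the cell $U$ from Lemma 12. Suppose that it meets $\Lambda$ at the chord $(a,b)$. This chord is the limit of the outer chord, so $a\le-1$ and $b\ge1$. By (2.3), $(a^3-a)^2=(b^3-b)^2$, that is, $a=-b$. The local description in Lemma 12 shows that the boundary of $U$ crosses $\Lambda$ at this point transversally and with multiplicity one.

These boundaries therefore span $\bar H_4(\mathcal T_4^0;\mathbf Z_2)$. Hence $H_1(Y)=0$, and $Y$ has five acyclic components. This completes the proof of Proposition 3 and of Theorem 1. □
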